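\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Long-time existence for rotating compressible flows]
{A short proof of long-time existence for the compressible Navier--Stokes--Coriolis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii and Watanabe proved that the compressible Navier--Stokes--Coriolis system in $\R^3$, with data of any size in critical Besov spaces, is uniquely solvable on any prescribed finite time interval when the rotation is fast and the Mach number is low. We give a short proof of their theorem in its full form. It needs no stationary phase, no Strichartz estimates and no separate local theory. Because the dispersion relations are analytic and not affine, dominated convergence shows that a linear solution almost solves the nonlinear system. One stability estimate then gives the a priori bound, existence and uniqueness.
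\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the motion of a rotating viscous compressible fluid filling $\R^3$:
\begin{equation}\label{eq:NSC}
\begin{dcases}
\partial_t\rho+\div(\rho u)=0,\\
\rho\bigl(\partial_tu+u\cdot\nabla u+\Omega\,e_3\times u\bigr)+\eps^{-2}\nabla P(\rho)=\cL u,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{dcases}
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The parameters $\Omega$ and $\eps$ are the angular speed and the Mach number, $P$ is a smooth pressure law, and $\cL=\mu\Delta+(\mu+\mu')\nabla\div$ with $\mu>0$. As in \cite{FW1}, units are chosen so that the density at infinity, $P'(1)$ and $2\mu+\mu'$ all equal $1$. Thus $\cL=\nabla\div-\mu\curl\curl$. Our aim is a simple proof of the long-time existence theorem of Fujii and Watanabe \cite{FW1}.

We first review the related work. For incompressible fluids, the regularizing effect of fast rotation was found by Babin, Mahalov, and Nicolaenko \cite{BMN}. In the whole space, Chemin, Desjardins, Gallagher, and Grenier \cite{CDGG} and Iwabuchi and Takada \cite{IT} obtained large global solutions from Strichartz estimates. For compressible fluids without rotation, the theory in critical spaces is due to Danchin \cite{D00}; see \cite{D02,F} for the low Mach number limit with large data.

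When rotation and compressibility are both present, Feireisl, Gallagher, and Novotn\'y \cite{FGN} studied weak solutions in a slab by means of the RAGE theorem. Ngo and Scrobogna \cite{NS} and Mu \cite{Mu} proved Strichartz estimates and long-time existence for smooth inviscid flows in $\R^3$. Strong solutions of \eqref{eq:NSC} were first constructed in \cite{FW1}. That proof combines a stationary phase analysis at all frequencies, Strichartz estimates, energy estimates in three frequency ranges, a Lagrangian local theory, and a bootstrap in $L^2$- and $L^q$-based norms resting on nonlinear estimates from \cite{F}. The sequel \cite{FW2}, which also uses Strichartz estimates, constructs global solutions, and Li, Li, Li, and Yang \cite{LLLY} identify their low Mach number limit. These two papers assume in addition that the data lie in $\dot B^{-3/2}_{2,\infty}$ and that $|\Omega|\eps$ is small, so their results do not contain the theorem below.

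\subsection*{Main result}
Put $\rho=1+\eps a$ and $U=(a,u)$. Then \eqref{eq:NSC} becomes
\begin{equation}\label{eq:main}
\partial_tU+\cA U+\cN(U)=0,\qquad U(0)=U_0=(a_0,u_0),
\end{equation}
where
\begin{align*}
\cA U&:=\bigl(\eps^{-1}\div u,\ \ \Omega\,e_3\times u+\eps^{-1}\nabla a-\cL u\bigr),\\
\cN(U)&:=\bigl(\div(au),\ \ u\cdot\nabla u+J(\eps a)\cL u+\eps^{-1}K(\eps a)\nabla a\bigr),
\end{align*}
$J(y):=y/(1+y)$ and $K(y):=P'(1+y)/(1+y)-1$. Note that $J(0)=K(0)=0$.

\begin{thm}[{\cite[Theorem 1.1]{FW1}}]\label{thm}
Suppose that $0<T<\infty$, $a_0\in\dot B^{1/2}_{2,1}(\R^3)\cap\dot B^{3/2}_{2,1}(\R^3)$ and $u_0\in\dot B^{1/2}_{2,1}(\R^3)^3$. There is $\Omega_T=\Omega_T(T,\mu,P,a_0,u_0)>0$ such that, whenever $0<\eps\leq1$ and
\[
\Omega_T\leq|\Omega|\leq1/\eps,
\]
problem \eqref{eq:main} has exactly one solution satisfying
\[
a\in C([0,T];\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}),\qquad
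u\in C([0,T];\dot B^{1/2}_{2,1})^3\cap L^1(0,T;\dot B^{5/2}_{2,1})^3
\]
and $1+\eps a>0$ on $[0,T]\times\R^3$.
\end{thm}

The proof has two ingredients.
\begin{enumerate}
\item A linear solution whose Fourier transform is bounded and compactly supported tends to zero in $L^4((0,T)\times\R^3)$ as $|\Omega|\to\infty$. This follows from Plancherel's theorem and dominated convergence. Since $\cN$ is at least quadratic, such a solution satisfies the nonlinear equation up to a small error (Proposition~\ref{prop:disp}).
\item The nonlinear equation is stable under small errors, uniformly in $\Omega$ and $\eps$ (Proposition~\ref{prop:stab}). We apply this three times: to bound the Friedrichs approximations on $[0,T]$, to show that they converge, and to prove uniqueness.
\end{enumerate}
Dispersion is thus applied only to the linear evolution of one fixed smooth datum, never to the nonlinear solution. This is why no decay rate is required and why $L^2$-based Besov spaces suffice.

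\begin{rem}
We comment on the sources and the scope of the argument.
\begin{enumerate}
\item Comparing the solution with a frequency-truncated linear wave is the strategy of \cite{CDGG}. The energy functional of Section~\ref{sec:energy} is of Danchin's type \cite{D00,D15}, and is a linear form of the Bresch--Desjardins entropy \cite{BD}. The inviscid eigenvalues appear in \cite{NS,Mu,FW1}, and viscosity is treated as a source as in \cite{D02,FW1}. Computing $L^4$ norms on the Fourier side is classical \cite{Z}, and non-resonance arguments without rates are familiar from averaging and geometric optics \cite{S,JMR}. The Friedrichs scheme, the estimate of differences in a weaker norm and the subdivision of the time interval are standard; see \cite{BCD,F}.
\item We do not recover the Strichartz estimates of \cite{FW1}, which are of independent interest, and we obtain no formula for $\Omega_T$. Neither is part of Theorem~\ref{thm}.
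\end{enumerate}
\end{rem}

\subsection*{Notation}
From now on $T$ is fixed, $0<t\leq T$, and
\[
0<\eps\leq1,\qquad|\Omega|\eps\leq1.
\]
Constants $C$ depend only on $T$, $\mu$ and $P$ unless otherwise indicated. Let $\{\Delta_j\}_{j\in\mathbb Z}$ be a homogeneous Littlewood--Paley decomposition, with $f_j:=\Delta_jf$ having frequencies in $2^{j-1}\leq|\xi|\leq2^{j+1}$. We write
\[
B^s:=\dot B^s_{2,1}(\R^3),\qquad\|f\|_{B^s}:=\sum_j2^{sj}\|f_j\|_{L^2},
\]
for scalar and vector functions alike. For $s\leq3/2$, $B^s$ is a Banach space of tempered distributions with $f=\sum_jf_j$. We have $H^1\hookrightarrow B^{1/2}$ and $B^{3/2}\hookrightarrow L^\infty$. Let $\Pi_n$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|\leq n\}}$. The letter $\Pi$ denotes either some $\Pi_n$ or the identity; it increases no $B^s$ norm.

We use three textbook estimates \cite[Sections 2.6 and 2.10]{BCD}:
\begin{align}
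&\|fg\|_{B^{s_1+s_2-3/2}}\leq C\|f\|_{B^{s_1}}\|g\|_{B^{s_2}}
&&(s_1,s_2\leq\tfrac32,\ s_1+s_2>0),\label{prod}\\
&\sum_j2^{sj}\|[\Delta_j,u\cdot\nabla]f\|_{L^2}\leq C\|u\|_{B^{5/2}}\|f\|_{B^s}
&&(|s|<\tfrac32),\label{comm}\\
&\|\Psi(f)\|_{B^s}\leq C\|f\|_{B^s}
&&(0<s\leq\tfrac32,\ \|f\|_{L^\infty}\leq\tfrac12).\label{comp}
\end{align}
Here $\Psi$ is smooth on $(-1,1)$ with $\Psi(0)=0$, and the constants depend on the exponents and on $\Psi$. Fix $\eta_0>0$ such that $\|f\|_{B^{3/2}}\leq\eta_0$ implies $\|f\|_{L^\infty}\leq1/2$. If $\|f\|_{B^{3/2}},\|g\|_{B^{3/2}}\leq\eta_0$, then
\begin{equation}\label{lip}
\|\Psi(f)-\Psi(g)\|_{B^s}\leq C\|f-g\|_{B^s}\qquad(-\tfrac32<s\leq\tfrac32).
\end{equation}
To see this, write the difference as $(f-g)\int_0^1\Psi'(g+\theta(f-g))\,d\theta$, apply \eqref{comp} to $\Psi'-\Psi'(0)$, and use \eqref{prod}.

\subsection*{Organization of this paper}
Sections~\ref{sec:energy} and~\ref{sec:disp} treat the linear problem. Section~\ref{sec:stab} contains the stability estimate, and Section~\ref{sec:pf} deduces Theorem~\ref{thm}.

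\section{Linear energy estimates}\label{sec:energy}

We work at two levels of regularity: $s=1/2$ for solutions and $s=-1$ for convergence and uniqueness.

\begin{df}
For $U=(a,u)$, set
\begin{align*}
\|U\|_{D^s}&:=\|a\|_{B^s}+\eps\|a\|_{B^{s+1}}+\|u\|_{B^s},\\
\|U\|_{E^s(t)}&:=\sup_{[0,t]}\|U\|_{D^s}+\|U\|_{L^2(0,t;B^{s+1})}+\|u\|_{L^1(0,t;B^{s+2})}.
\end{align*}
Let $E(t)$ be the set of $U:[0,t]\to B^{1/2}$ such that $\|U\|_{E^{1/2}(t)}<\infty$ and $U_j\in C([0,t];L^2)$ for every $j$.
\end{df}

\begin{lemm}\label{lem:energy}
Let $s\in\{-1,1/2\}$ and $u\in L^\infty(0,t;B^{1/2})\cap L^1(0,t;B^{5/2})$. If $W=\Pi W\in E(t)$ solves
\[
\partial_tW+\Pi(u\cdot\nabla W)+\cA W=F,
\]
then, with $C_0=C_0(T,\mu)$,
\[
\|W\|_{E^s(t)}\leq C_0\Bigl(\|W(0)\|_{D^s}+\int_0^t\bigl(\|F\|_{D^s}+\|u\|_{B^{5/2}}\|W\|_{D^s}\bigr)d\tau\Bigr).
\]
If the right-hand side is finite, $W$ is continuous in time for the norm of $D^s$.
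\end{lemm}

\begin{proof}
We may assume that the right-hand side is finite. Since $u\cdot\nabla W\in L^1(0,t;B^{1/2})$ by \eqref{prod}, each $W_j$ is absolutely continuous in $L^2$. Write $W=(c,w)$ and $F=(f,g)$. The field $z:=w+\eps\nabla c$ satisfies
\[
\partial_tz+\Pi(u\cdot\nabla z)+\mu\curl\curl w+\Omega\,e_3\times w+\eps^{-1}\nabla c=h,
\]
where $h:=g+\eps\nabla f-\eps\Pi\sum_k(\partial_kc)\nabla u^k$. Define
\begin{align*}
Y_j^2&:=2\|c_j\|_{L^2}^2+\|w_j\|_{L^2}^2+\|z_j\|_{L^2}^2,\\
r_j&:=\|(f_j,g_j,h_j)\|_{L^2}+\|[\Delta_j,u\cdot\nabla](c,w,z)\|_{L^2}+\|\div u\|_{L^\infty}Y_j.
\end{align*}
Then $Y_j$ is comparable to $\|(c_j,\eps\nabla c_j,w_j)\|_{L^2}$, and \eqref{prod} and \eqref{comm} give
\begin{equation}\label{rj}
\sum_j2^{sj}r_j\leq C\bigl(\|F\|_{D^s}+\|u\|_{B^{5/2}}\|W\|_{D^s}\bigr).
\end{equation}

Apply $\Delta_j$ to the equations for $c$, $w$, $z$, test them with $2c_j$, $w_j$, $z_j$, and add. The self-adjoint operator $\Pi$ drops out because it fixes the test functions. After an integration by parts, the convection terms and the sources are bounded by $Cr_jY_j$. The terms of order $\eps^{-1}$ cancel, and we obtain
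\begin{multline*}
\frac12\frac d{dt}Y_j^2+\|\div w_j\|_{L^2}^2+2\mu\|\curl w_j\|_{L^2}^2+\|\nabla c_j\|_{L^2}^2\\
\leq-\Omega\eps\langle e_3\times w_j,\nabla c_j\rangle_{L^2}+Cr_jY_j.
\end{multline*}
Since $|\Omega|\eps\leq1$, Young's inequality yields, with $\gamma:=\min\{\mu,1/2\}$,
\begin{equation}\label{Yj}
\frac12\frac d{dt}Y_j^2+\gamma\|\nabla W_j\|_{L^2}^2\leq\frac12Y_j^2+Cr_jY_j.
\end{equation}
Put $m_j:=\min\{2^{2j},\eps^{-2}\}$, so that $m_jY_j^2\leq C\|\nabla W_j\|_{L^2}^2$. Then \eqref{Yj} implies $Y_j'+C^{-1}m_jY_j\leq Y_j+Cr_j$ almost everywhere. Gronwall's lemma bounds the first two terms in
\begin{equation}\label{Yj2}
\sup_{[0,t]}Y_j+m_j\|Y_j\|_{L^1(0,t)}+2^j\|W_j\|_{L^2(0,t;L^2)}\leq C\bigl(Y_j(0)+\|r_j\|_{L^1(0,t)}\bigr),
\end{equation}
and integrating \eqref{Yj} then bounds the third.

The right-hand side of \eqref{Yj2} also controls $2^{2j}\|w_j\|_{L^1(0,t;L^2)}$. This is immediate if $m_j=2^{2j}$. If $m_j=\eps^{-2}$, we test the equation for $w_j$ alone and integrate the resulting inequality
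\[
\frac d{dt}\|w_j\|_{L^2}+\frac\gamma42^{2j}\|w_j\|_{L^2}\leq\eps^{-1}\|\nabla c_j\|_{L^2}+Cr_j\leq2m_jY_j+Cr_j.
\]
Summing with the weights $2^{sj}$ and using \eqref{rj} proves the estimate. Finally, each $W_j$ is continuous and $\sum_j2^{sj}\sup Y_j<\infty$, so $W$ is continuous in $D^s$.
\end{proof}

\section{Linear dispersion}\label{sec:disp}

With $\kappa:=\Omega\eps\in[-1,1]$, we have $\cA U=iH(D)U-(0,\cL u)$, where
\[
H(\xi):=\frac1\eps
\begin{pmatrix}
0&\xi_1&\xi_2&\xi_3\\
\xi_1&0&i\kappa&0\\
\xi_2&-i\kappa&0&0\\
\xi_3&0&0&0
\end{pmatrix}.
\]
As $H(\xi)$ is Hermitian and $-\cL$ has a nonnegative symbol, $V(t)=e^{-t\cA}V_0$ satisfies
\begin{equation}\label{contr}
|\widehat V(t,\xi)|\leq|\widehat{V_0}(\xi)|.
\end{equation}
The goal of this section is to show that $V$ almost solves the nonlinear equation.

\begin{prop}\label{prop:disp}
Let $V_0:\R^3\to\R^4$ have a bounded Fourier transform supported in $\{|\xi|\leq R\}$, and let $V(t)=e^{-t\cA}V_0$. As $|\Omega|\to\infty$, uniformly in $0<\eps\leq1/|\Omega|$,
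\[
\|V\|_{L^4((0,T)\times\R^3)}\to0\qquad\text{and}\qquad\|\cN(V)\|_{L^1(0,T;D^{1/2})}\to0.
\]
\end{prop}

We derive it from the following general observation.

\begin{lemm}\label{lem:L4}
Let $p$ be real analytic and not affine on the complement of a finite subset of $\R^3$. Let $p_n$ be real measurable functions with $p_n\to p$ almost everywhere, and let $\theta_n\in\R$ with $|\theta_n|\to\infty$. Then
\[
\sup\Bigl\{\|e^{it\theta_np_n(D)}f\|_{L^4((0,T)\times\R^3)}\ ;\ |\widehat f|\leq\mathbf 1_{\{|\xi|\leq R\}}\Bigr\}\to0.
\]
\end{lemm}

\begin{proof}
For $(\xi,\zeta,\zeta')\in\R^9$ put
\[
\Phi:=p(\xi)-p(\xi+\zeta)-p(\xi+\zeta')+p(\xi+\zeta+\zeta'),
\]
and define $\Phi_n$ from $p_n$ in the same way. By Plancherel's theorem, $\|e^{it\theta_np_n(D)}f\|_{L^4(\R^3)}^4$ is a fixed multiple of
\[
\int_{\R^9}e^{it\theta_n\Phi_n}\,\widehat f(\xi)\,\overline{\widehat f(\xi+\zeta)}\;\overline{\widehat f(\xi+\zeta')}\,\widehat f(\xi+\zeta+\zeta')\,d\xi\,d\zeta\,d\zeta'.
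\]
Integrating in $t$ before taking absolute values, we find
\begin{equation}\label{L4}
\|e^{it\theta_np_n(D)}f\|_{L^4((0,T)\times\R^3)}^4\leq C\int_{|\xi|,|\zeta|,|\zeta'|\leq2R}\min\Bigl\{T,\frac2{|\theta_n\Phi_n|}\Bigr\}\,d\xi\,d\zeta\,d\zeta'.
\end{equation}
The function $\Phi$ is analytic on the complement of finitely many affine subspaces of codimension three, which is a connected open set. It does not vanish identically, since $\nabla_\zeta\nabla_{\zeta'}\Phi(\xi,0,0)=\nabla^2p(\xi)$. The zero set of a nonzero real analytic function on a connected open set has measure zero (see, e.g., \cite{Mi}). Hence $\Phi_n\to\Phi\neq0$ almost everywhere, and the right-hand side of \eqref{L4} tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disp}]
The characteristic polynomial of $\eps H(\xi)$ is
\[
\lambda^4-(|\xi|^2+\kappa^2)\lambda^2+\kappa^2\xi_3^2,
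\]
and its four roots are $\frac12(\pm|\xi+\kappa e_3|\pm|\xi-\kappa e_3|)$. The eigenvalues of $H(\xi)$ are therefore $\pm\eps^{-1}p_\kappa(\xi)$ and $\pm\Omega q_\kappa(\xi)$, where
\[
p_\kappa(\xi):=\frac{|\xi+\kappa e_3|+|\xi-\kappa e_3|}2,\qquad q_\kappa(\xi):=\frac{\xi_3}{p_\kappa(\xi)}.
\]
For every $\kappa\in[-1,1]$, including $\kappa=0$, both functions are analytic away from $\pm\kappa e_3$. Neither is affine, because $p_\kappa(\xi)\geq|\xi|$, while $q_\kappa$ is bounded and changes sign.

By compactness, it suffices to consider a sequence $(\Omega_n,\eps_n)$ with $|\Omega_n|\to\infty$ and $\kappa_n=\Omega_n\eps_n\to\kappa\in[-1,1]$. Then $\eps_n^{-1}\to\infty$, and $(p_{\kappa_n},q_{\kappa_n})\to(p_\kappa,q_\kappa)$ for $\xi\neq0$. The eigenvalues of $H(\xi)$ are distinct for almost every $\xi$, and the spectral projections are measurable and have norm one. Applying Lemma~\ref{lem:L4} to each eigenvalue and each component gives
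\[
\omega_n:=\sup\Bigl\{\|e^{-itH(D)}F\|_{L^4((0,T)\times\R^3)}\ ;\ |\widehat F|\leq\mathbf 1_{\{|\xi|\leq R\}}\Bigr\}\to0.
\]
Write $V=(b,v)$. Duhamel's formula reads
\[
V(t)=e^{-itH(D)}V_0+\int_0^te^{-i(t-\tau)H(D)}(0,\cL v(\tau))\,d\tau,
\]
and $|\widehat{\cL v}|\leq CR^2|\widehat{V_0}|$ by \eqref{contr}. Minkowski's inequality now gives
\[
\|V\|_{L^4((0,T)\times\R^3)}\leq C(1+R^2)\|\widehat{V_0}\|_{L^\infty}\,\omega_n\to0.
\]

For the second limit, \eqref{contr} shows that $|\eps b|\leq1/2$ when $|\Omega|$ is large. Then $|J(\eps b)|+|K(\eps b)|\leq C\eps|b|$, and the gradients of $J(\eps b)$ and $K(\eps b)$ are bounded by $C\eps|\nabla b|$. Thus, pointwise,
\[
|\cN(V)|+|\nabla\cN(V)|+|\nabla^2\div(bv)|\leq C\sum_{k=0}^3|\nabla^kV|^2.
\]
From $H^1\hookrightarrow B^{1/2}$ and Bernstein's inequality we get $\|\cN(V)\|_{D^{1/2}}\leq C(R)\|V\|_{L^4(\R^3)}^2$. It remains to integrate in time and use the Cauchy--Schwarz inequality.
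\end{proof}

\section{Stability on the long time interval}\label{sec:stab}

The following estimate uses no dispersion, and its constants are independent of $\Omega$, $\eps$ and $\Pi$.

\begin{prop}\label{prop:stab}
There are $0<\eta=\eta(T,\mu,P)\leq\min\{1,\eta_0\}$ and, for each $M\geq1$, a constant $\Lambda=\Lambda(M,T,\mu,P)\geq1$ with the following property. Let $s\in\{-1,1/2\}$. Let $U=(a,u)$ and $V=(b,v)$ belong to $E(t)$, with $U=\Pi U$, $V=\Pi V$ and
\[
\partial_tU+\cA U+\Pi\cN(U)=0,\qquad\partial_tV+\cA V+\Pi\cN(V)=S.
\]
Assume that
\[
\|U\|_{E^{1/2}(t)},\ \|V\|_{E^{1/2}(t)}\leq M,\qquad\eps\|a\|_{B^{3/2}},\ \eps\|b\|_{B^{3/2}}\leq\eta\quad\text{on }[0,t].
\]
If $s=1/2$, assume also that $\eps\|b\|_{B^{5/2}}\leq M$ on $[0,t]$. Then
\[
\|U-V\|_{E^s(t)}\leq\Lambda\bigl(\|U(0)-V(0)\|_{D^s}+\|S\|_{L^1(0,t;D^s)}\bigr).
\]
\end{prop}

We first collect the nonlinear estimates.

\begin{lemm}\label{lem:nonlin}
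Let $U=(a,u)$ and $V=(b,v)$ belong to $E(t)$, with $\eps\|a\|_{B^{3/2}}\leq\eta_0$ and $\eps\|b\|_{B^{3/2}}\leq\eta_0$ on $[0,t]$. Then
\begin{equation}\label{N}
\|\cN(U)\|_{L^1(0,t;B^{-1}\cap B^{1/2})}\leq C\|U\|_{E^{1/2}(t)}^2.
\end{equation}
Moreover, let $W=(c,w):=U-V$ and $G:=\cN(U)-\cN(V)-u\cdot\nabla W$. For $s\in\{-1,1/2\}$,
\begin{equation}\label{G}
\|G\|_{D^s}\leq C\bigl(\|u\|_{B^{5/2}}\|W\|_{D^s}+\beta\|W\|_{B^{s+1}}+\eps\|b\|_{B^{3/2}}\|w\|_{B^{s+2}}\bigr),
\end{equation}
where $\beta:=\|U\|_{B^{3/2}}+\|V\|_{B^{3/2}}+\eps\|b\|_{B^{s+2}}$.
\end{lemm}

\begin{proof}
Use \eqref{comp}, and \eqref{prod} with $(s_1,s_2)=(3/2,1/2)$ and $(1/2,0)$. This gives
\begin{align*}
\|\cN(U)\|_{B^{1/2}}&\leq C\bigl(\|U\|_{B^{3/2}}^2+\eps\|a\|_{B^{3/2}}\|u\|_{B^{5/2}}\bigr),\\
\|\cN(U)\|_{B^{-1}}&\leq C\|U\|_{B^{1/2}}\bigl(\|U\|_{B^1}+\|u\|_{B^2}\bigr).
\end{align*}
Since $B^{1/2}\cap B^{3/2}\hookrightarrow B^1$, $B^{1/2}\cap B^{5/2}\hookrightarrow B^2$ and $t\leq T$, we obtain \eqref{N}.

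The two components of $G$ are
\begin{align*}
G^{(1)}&=c\div u+\div(bw),\\
G^{(2)}&=J(\eps b)\cL w+\eps^{-1}K(\eps b)\nabla c\\
&\quad+w\cdot\nabla v+\bigl(J(\eps a)-J(\eps b)\bigr)\cL u+\eps^{-1}\bigl(K(\eps a)-K(\eps b)\bigr)\nabla a.
\end{align*}
By \eqref{prod} with $s_1=3/2$,
\begin{align*}
\|c\div u\|_{B^s}+\eps\|c\div u\|_{B^{s+1}}&\leq C\|u\|_{B^{5/2}}\|W\|_{D^s},\\
\|\div(bw)\|_{B^s}&\leq C\|b\|_{B^{3/2}}\|w\|_{B^{s+1}},\\
\eps\|\div(bw)\|_{B^{s+1}}&\leq C\eps\bigl(\|b\|_{B^{3/2}}\|w\|_{B^{s+2}}+\|b\|_{B^{s+2}}\|w\|_{B^{s+1}}\bigr).
\end{align*}
In the last line we estimated $bw$ in $B^1$ if $s=-1$, and $b\div w+w\cdot\nabla b$ in $B^{3/2}$ if $s=1/2$. By \eqref{comp} and \eqref{prod} with $(s_1,s_2)=(3/2,s)$, the first line of $G^{(2)}$ is bounded in $B^s$ by
\[
C\|b\|_{B^{3/2}}\bigl(\eps\|w\|_{B^{s+2}}+\|c\|_{B^{s+1}}\bigr).
\]
By \eqref{lip} and \eqref{prod} with $(s_1,s_2)=(s+1,1/2)$, the second line is bounded in $B^s$ by
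\[
C\bigl(\|w\|_{B^{s+1}}\|v\|_{B^{3/2}}+\eps\|c\|_{B^{s+1}}\|u\|_{B^{5/2}}+\|c\|_{B^{s+1}}\|a\|_{B^{3/2}}\bigr).
\]
These bounds add up to \eqref{G}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
We keep the notation of Lemma~\ref{lem:nonlin} and set
\[
X(\tau):=\|W\|_{E^s(\tau)},\qquad d:=\|W(0)\|_{D^s}+\|S\|_{L^1(0,t;D^s)}.
\]
We may assume $d<\infty$. Then $X(t)<\infty$. This is clear for $s=1/2$. For $s=-1$, the blocks $j\geq0$ are controlled by $\|W\|_{E^{1/2}(t)}$. The blocks $j<0$ are controlled by $\sup\|W\|_{B^{-1}}$, which is finite by Duhamel's formula, \eqref{contr} and \eqref{N}.

The difference solves $\partial_tW+\Pi(u\cdot\nabla W)+\cA W=-\Pi G-S$. By Lemma~\ref{lem:energy} and \eqref{G}, there is $C_1=C_1(T,\mu,P)\geq1$ such that, for $\tau\leq t$,
\[
X(\tau)\leq C_1d+C_1\int_0^\tau\bigl(\|u\|_{B^{5/2}}\|W\|_{D^s}+\beta\|W\|_{B^{s+1}}\bigr)d\tau'+C_1\eta X(\tau).
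\]
Take $\eta:=\min\{\eta_0,1/(4C_1)\}$. We have $\eps\|b\|_{B^{s+2}}\leq M$ for both values of $s$, since $\eps\|b\|_{B^1}\leq\|V\|_{D^{1/2}}$. Hence $\int_0^t(\|u\|_{B^{5/2}}+\beta^2)\,d\tau\leq CM^2$. We can therefore divide $[0,t]$ into at most $CM^2$ intervals $I=[t_i,t_{i+1}]$ on each of which
\[
\|u\|_{L^1(I;B^{5/2})}+\|\beta\|_{L^2(I)}\leq\frac1{4C_1}.
\]
Taking $\tau=t_{i+1}$ and splitting the integral at $t_i$, we get
\[
X(t_{i+1})\leq C_1d+CMX(t_i)+\tfrac12X(t_{i+1}).
\]
As $X(0)\leq d$, induction on $i$ gives $X(t)\leq\Lambda d$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:pf}

\begin{proof}
\textit{Step 1. The choice of $\Omega_T$.}
Let $\|\cdot\|_*$ denote the norm of $D^{1/2}$ for $\eps=1$; it dominates the norm of $D^{1/2}$ for every $\eps\leq1$. With $C_0$ from Lemma~\ref{lem:energy} and $\eta$, $\Lambda$ from Proposition~\ref{prop:stab}, put
\[
M:=C_0(\|U_0\|_*+1)+1,\qquad\Lambda:=\Lambda(M,T,\mu,P),\qquad\delta:=\frac\eta{8\Lambda}.
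\]
By density, there is a real-valued $V_0$ with $\|U_0-V_0\|_*\leq\delta$ whose Fourier transform is bounded and supported in a ball $\{|\xi|\leq R\}$, $R\geq1$. None of these choices depends on $\Omega$ or $\eps$.

Let $V=(b,v):=e^{-t\cA}V_0$. By \eqref{contr}, $V\in E(T)$, and $V$ is bounded in $B^{3/2}\cap B^{5/2}$ independently of $t$, $\Omega$ and $\eps$. Lemma~\ref{lem:energy} with $u=0$ gives $\|V\|_{E^{1/2}(T)}\leq M-1$. Using Proposition~\ref{prop:disp}, we choose $\Omega_T$ so large that $\Omega_T\leq|\Omega|\leq1/\eps$ implies
\begin{equation}\label{choice}
\sup_{[0,T]}\eps\bigl(\|b\|_{B^{3/2}}+\|b\|_{B^{5/2}}\bigr)\leq\frac\eta4,\qquad\|\cN(V)\|_{L^1(0,T;D^{1/2})}\leq\delta.
\end{equation}
Fix such $\Omega$ and $\eps$.

\smallskip
\noindent\textit{Step 2. Approximate solutions on $[0,T]$.}
For integers $n\geq R$, consider
\begin{equation}\label{Fr}
\partial_tU^n+\cA U^n+\Pi_n\cN(U^n)=0,\qquad U^n(0)=\Pi_nU_0.
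\end{equation}
This is an ordinary differential equation on the open subset $\{\eps\|a\|_{B^{3/2}}<\eta\}$ of the Banach space $\Pi_nB^{1/2}$. By \eqref{prod}, \eqref{lip} and Bernstein's inequality, its vector field is Lipschitz on bounded subsets. The initial value lies in this open set, because $\Pi_nV_0=V_0$ gives $\|\Pi_nU_0-V_0\|_{D^{1/2}}\leq\delta$. Let $U^n=(a^n,u^n)$ be the maximal solution, defined on $[0,T_n)$.

The function $X_n(t):=\|U^n-V\|_{E^{1/2}(t)}$ is continuous on $[0,T]\cap[0,T_n)$, and $X_n(0)\leq\eta/8$. If $X_n(t)\leq\eta/2$, then
\begin{equation}\label{bound}
\|U^n\|_{E^{1/2}(t)}\leq M,\qquad\sup_{[0,t]}\eps\|a^n\|_{B^{3/2}}\leq\frac{3\eta}4.
\end{equation}
Proposition~\ref{prop:stab} then applies with $s=1/2$, $\Pi=\Pi_n$ and $S=\Pi_n\cN(V)$. Together with \eqref{choice}, it gives $X_n(t)\leq2\Lambda\delta=\eta/4$. By continuity, \eqref{bound} holds for all $t\in[0,T]\cap[0,T_n)$. Thus $U^n$ stays bounded and away from the boundary of the open set, and so $T_n>T$.

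\smallskip
\noindent\textit{Step 3. Convergence.}
For $m\geq1$ and $F\in B^{1/2}$, the definition of the norms gives
\begin{equation}\label{tail}
\|(1-\Pi_m)F\|_{D^{-1}}\leq Cm^{-1/2}\|F\|_{B^{1/2}}.
\end{equation}
Let $n>m\geq R$. Apply Proposition~\ref{prop:stab} to $U^n$ and $U^m$ with $s=-1$, $\Pi=\Pi_n$ and $S=(\Pi_n-\Pi_m)\cN(U^m)$. By \eqref{tail} and \eqref{N},
\[
\|U^n-U^m\|_{E^{-1}(T)}\leq C\Lambda\bigl(\|U_0\|_*+M^2\bigr)m^{-1/2}.
\]
Since $B^{-1}$ is complete, there is $U=(a,u)$ such that $U-U^m\to0$ in $B^{-1}$, uniformly on $[0,T]$. By Fatou's lemma, $U$ belongs to $E(T)$, obeys the bounds \eqref{bound} with $t=T$, and satisfies $\|U-U^m\|_{E^{-1}(T)}\to0$.

Now \eqref{G} with $s=-1$ and the estimate $\|u\cdot\nabla W\|_{B^{-1}}\leq C\|u\|_{B^{3/2}}\|W\|_{B^0}$ show that $\cN(U^m)\to\cN(U)$ in $L^1(0,T;B^{-1})$. In the same space, $(1-\Pi_m)\cN(U^m)\to0$ by \eqref{tail} and \eqref{N}. Passing to the limit in \eqref{Fr}, we see that $U$ solves \eqref{eq:main}.

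By \eqref{G} with $V=0$ and $s=1/2$, we have $\cN(U)-u\cdot\nabla U\in L^1(0,T;D^{1/2})$. Lemma~\ref{lem:energy} with $W=U$ then shows that $U$ is continuous in $D^{1/2}$. Moreover, $1+\eps a\geq1/2$ because $\eta\leq\eta_0$. Hence $U$ lies in the class stated in the theorem.

\smallskip
\noindent\textit{Step 4. Uniqueness.}
Let $\widetilde U=(\widetilde a,\widetilde u)$ be another solution in that class with the same data. By interpolation, $\widetilde U\in E(T)$. Let $t_*\in(0,T]$ be the largest time such that $\eps\|\widetilde a\|_{B^{3/2}}\leq\eta$ on $[0,t_*]$. Apply Proposition~\ref{prop:stab} with $s=-1$, $\Pi$ the identity, $S=0$ and a sufficiently large $M$; this is allowed because $\eta$ does not depend on $M$. We obtain $\widetilde U=U$ on $[0,t_*]$. In particular $\eps\|\widetilde a(t_*)\|_{B^{3/2}}\leq3\eta/4$, and the continuity of $\widetilde a$ in $B^{3/2}$ forces $t_*=T$.
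\end{proof}

\end{document}
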